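# On the extremal Newton polygons of Ekedahl–Oort strata in unitary Shimura varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the lowest and the highest Newton polygon on every Ekedahl–Oort stratum of a unitary Shimura variety, for any CM field, any signature and any unramified prime. Both polygons are read off from words in the alphabet $\{\mathtt f,\mathtt v\}$, once the classification of indecomposable strata is extended to this generality. As an application, we decide which strata meet the basic locus. For $\mathsf{GU}(a,b)$ at an inert prime, we list and count the indecomposable strata that miss the supersingular locus. Finally, we show that polygons between the two extremes need not occur, and that recognizing those which do is NP-hard even for unitary unicycles.

## 1. Introduction

An abelian variety $A$ over an algebraically closed field of characteristic $p$ has two basic discrete invariants. The isomorphism class of $A[p]$ is recorded by Kraft's words in the letters $\mathtt f$ and $\mathtt v$. The isogeny class of $A[p^\infty]$ is recorded by a Newton polygon. On a Shimura variety of PEL type these invariants define the Ekedahl–Oort and Newton stratifications, and one would like to know which polygons occur on a given Ekedahl–Oort stratum.

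For the $\mathsf{GU}(a,b)$ Shimura variety $\mathcal M(a,b)$ at an odd inert prime, small signatures are studied in [BW, ABF+b, ABF+c]. In arbitrary signature, Andrews, Bhamidipati, Fox, Goodson, Groen and Nair classify the indecomposable strata [ABF+a, Theorem 4.21]. Extending a construction of Oort [Oor], they show that the stratum given by a multiset of words $W$ carries one explicit polygon $\mathrm{NP}(W)$ [ABF+a, Theorem 6.10]. This gives a sufficient condition for meeting the supersingular locus, which they observe is not necessary. Muller [Mul] and Shimada [Shi] have since found necessary and sufficient conditions in the Siegel case, and Muller deduces a lower bound for the number of such strata in $\mathcal M(a,b)$.

Our main result (Theorem 5.4) attaches to $W$ two polygons such that every Newton polygon $\nu$ on the stratum satisfies
$$\mathrm{NP}^-(W)\leq\nu\leq \mathrm{NP}^+(W),$$
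and **both bounds are attained**. The lower one is found by selecting letters from the words, paying one for each $\mathtt v$ and one for each selected subword. The upper one is found from the strongly connected components of a directed graph on $W$. We allow any CM field and any unramified prime, including $p=2$. For this we first extend the classification of [ABF+a] (Theorem 3.4).

As a consequence, we obtain an exact criterion for meeting the basic locus (Corollary 5.5). For indecomposable strata of $\mathcal M(a,b)$ it reduces to inspecting the occurrences of $\mathtt{vv}$ (Corollary 5.6). This settles the unitary bicycles and Serre bicycles left undecided in [ABF+a]. The corresponding counts are in Appendix A.

The existence of a lowest and a highest polygon is known from the theory of Iwahori double cosets. The lowest, or generic, one has been described as an extremum over a Bruhat interval [Vie14] and over the Weyl group [Sch]; see [Har] for the Siegel case. Our formula is proved independently of these descriptions. The highest one is described by Viehmann [Vie21] through the $P$-alcoves of [GHKR, GHN], and we use her theorem to show that our upper bound is attained. Our graph plays the role of Muller's cycle graph.

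We do not list all the polygons between the two extremes, and Section 6 explains why. The natural guess that they all occur fails for a Serre unicycle of signature $(4,4)$. (For general Iwahori double cosets such gaps appear in [Bea].) Moreover, unless $\mathrm P=\mathrm{NP}$, no polynomial-time criterion exists even for unitary unicycles (Theorem 6.7).

## 2. Preliminaries

Throughout, $\Bbbk$ is an algebraically closed field of characteristic $p>0$, with ring of Witt vectors $\mathbb W$ and Frobenius $\sigma$.

### 2.1. Shimura varieties

Let $K$ be a CM field unramified at $p$, with maximal totally real subfield $K^+$. Let $\mathcal M$ be the fiber over $\overline{\mathbb F}_p$ of Kottwitz's moduli space [Kot] for a $q$-dimensional hermitian space over $K$, with hyperspecial level at $p$.

The $p$-divisible groups on $\mathcal M$ split according to the primes of $K^+$ above $p$. By Theorem 2.2 below, the factors can be prescribed independently. We therefore assume that there is one such prime, of residue degree $d$.

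- If it is inert in $K$, put $n=2d$.
- If it is split, put $n=d$ and keep only one of the two dual halves of the $p$-divisible group.

The variety $\mathcal M(a,b)$ is the inert case with $d=1$ and $q=a+b$.

### 2.2. Dieudonné theory

**Definition 2.1.** A *graded Dieudonné module* is a module $\mathbb M=\bigoplus_{i\in\mathbb Z/n}\mathbb M_i$, with each $\mathbb M_i$ free of rank $q$ over $\mathbb W$. It carries a $\sigma$-linear map $F$ of degree $1$ and a $\sigma^{-1}$-linear map $V$ of degree $-1$ with $FV=VF=p$. A *graded $\mathrm{BT}_1$ module* $M$ is defined likewise over $\Bbbk$, with $\ker F=\operatorname{im}V$ and $\ker V=\operatorname{im}F$.

In the inert case, such a module is *unitary* if it carries a perfect alternating pairing $\lambda$ that pairs degree $i$ only with degree $i+d$ and satisfies $\lambda(Fx,y)=\lambda(x,Vy)^\sigma$. In the split case, "unitary" means "graded", and all references to pairings and duals are to be ignored.

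The *signature* of $M$ is $(b_0,\dots,b_{d-1})$, where $b_i=\dim\ker(F|M_i)$. A *lift* of $M$ is a unitary Dieudonné module whose reduction is isomorphic to $M$.

### 2.3. The Ekedahl–Oort and Newton stratifications

Ekedahl–Oort strata correspond to isomorphism classes of unitary $\mathrm{BT}_1$ modules, and Newton strata correspond to Newton polygons. We view the polygon of $\mathbb M$ as a convex function $\nu$ on $[0,nq]$. Its break points lie in $n\mathbb Z\times\mathbb Z$. Write $\operatorname{val}$ for the least valuation of a matrix entry. By [Kat, §1.4],
$$\nu(j)=\lim_{N\to\infty}\tfrac1N\operatorname{val}\big(F^N\,|\,{\textstyle\bigwedge^j}\mathbb M\big),\qquad \nu(nk)=\lim_{N\to\infty}\tfrac1N\operatorname{val}\big(F^{nN}\,|\,{\textstyle\bigwedge^k}\mathbb M_0\big).\tag{2.1}$$

**Theorem 2.2** (Viehmann–Wedhorn, [VW, Theorem 1.6]). *Every unitary Dieudonné module over $\Bbbk$ with the signature of $\mathcal M$ comes from a $\Bbbk$-point of $\mathcal M$.*

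Thus a polygon occurs on a stratum exactly when it is the polygon of a lift. Since the strata are of finite type, we may enlarge $\Bbbk$ when constructing lifts.

### 2.4. Iwahori double cosets

Here $\Bbbk=\overline{\mathbb F}_p$. Let $G/\mathbb Z_p$ be the unramified unitary similitude group in the inert case, and the Weil restriction of $\mathrm{GL}_q$ in the split case. Fix a Borel subgroup with maximal torus $T$, and let $I\subset G(\mathbb W)$ be the associated Iwahori subgroup.

**Theorem 2.3** (Viehmann). *For each unitary Dieudonné module there is an element $x$ of the extended affine Weyl group, with representative $\dot x$, having the following properties.*

1. *For every $b\in I\dot xI$, the module with Frobenius $b\sigma$ has reduction isomorphic to that of the given module.*
2. *There is a parabolic subgroup over $\mathbb W[1/p]$, with Levi factor $L\supset T$ and unipotent radical $U$, such that $\dot x\sigma$ normalizes $L$ and $U$ and conjugates $U\cap I$ into itself. Moreover, $I\dot xI$ meets the $\sigma$-conjugacy class of some $l\dot x$ with $l\in L$, where $l\dot x\sigma$ is basic for $L$ and has the same Kottwitz invariant in $L$ as $\dot x\sigma$.*

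Part (1) follows from [Vie14, Theorem 1.1]. Part (2) is the existence assertion of [Vie21, Theorem 1.1], with the definition of a $(J,w,\delta)$-alcove written out. The classes meeting $I\dot xI$ are the same in equal and mixed characteristic; see [He].

## 3. Words and decomposing unitary $\mathrm{BT}_1$ modules

### 3.1. Graded words

**Definition 3.1.** A *diagram* is a finite set $E=\bigsqcup_{i\in\mathbb Z/n}E_i$ with a permutation $\pi$ of degree $1$ and a function $\epsilon:E\to\{0,1\}$.

Write $\mathtt f$ for $0$ and $\mathtt v$ for $1$. Each cycle of $\pi$ spells a cyclic *word* $w$, of length $\ell(w)$, whose letters carry degrees. We read words from left to right. A word is *primitive* if it is not a power of a shorter word of length divisible by $n$. The *dual* $w^*$ is obtained by exchanging $\mathtt f$ and $\mathtt v$ and adding $d$ to all degrees. A diagram is *unitary* if it has an involution $e\mapsto e^*$ of degree $d$ that commutes with $\pi$ and exchanges the two letters.

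The *tautological module* $\mathbb M(E)$ has basis $E$ and Frobenius
$$F_0e=p^{\epsilon(e)}\pi e.$$
For a unitary diagram, fix a unit $C\in W(\mathbb F_{p^n})$ with $\sigma^dC=-C$. Put $\lambda(e,e^*)=\sigma^i(C)$ for $e\in E_i$, and let all other pairs of basis vectors be orthogonal. We write $M(E)$ for the reduction of $\mathbb M(E)$.

**Lemma 3.2.** *Every graded $\mathrm{BT}_1$ module $M$ is a sum $\bigoplus M(w)^{m_w}$ over primitive words, with unique multiplicities. There is a surjection*
$$\operatorname{End}(M)\to\prod_w\operatorname{Mat}_{m_w}(\mathbb F_{p^{\ell(w)}})$$
*with nilpotent kernel.*

*Proof.* By [Moo, 4.7 and 4.9], we have $M\cong M(E)$ for some diagram $E$. Consider a word $z^j$ with basis $e_0,e_1,\dots$, where $n$ divides $\ell=\ell(z)$. Let $\beta$ run through a basis of $\mathbb F_{p^{j\ell}}$ over $\mathbb F_{p^\ell}$. The vectors $\sum_{i\equiv c\ (\ell)}\beta^{p^i}e_i$, for $c\in\mathbb Z/\ell$, then split $M(z^j)$ into $j$ copies of $M(z)$.

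Endomorphisms preserve the canonical filtration. Each of its graded pieces is spanned by the basis vectors at which one given periodic sequence of letters begins [PU, §3.5]. After separating degrees, a primitive word $w$ accounts for $\ell(w)$ pieces of dimension $m_w$. This proves uniqueness.

These pieces are linked cyclically by $F$ or $V^{-1}$. The composite is a $\sigma^{\ell(w)}$-linear bijection, whose commutant is $\operatorname{Mat}_{m_w}(\mathbb F_{p^{\ell(w)}})$. Every such matrix acts on $M(w)^{m_w}$, and the endomorphisms vanishing on all pieces form a nilpotent ideal. ∎

### 3.2. A structure theorem

The next argument is the reduction modulo the radical of [QSS].

**Lemma 3.3.** *In the inert case, any two unitary pairings on a graded $\mathrm{BT}_1$ module are isomorphic.*

*Proof.* Let $R=\operatorname{End}(M)$, let $J$ be its radical, and let $\dagger$ be the adjoint involution for the first pairing $\lambda$. The second pairing is $\lambda(u\,\cdot,\cdot)$ for a unit $u=u^\dagger$. We must write $u=s^\dagger s$.

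The center of $R$ contains $\mathbb F_{p^n}$, on which $\dagger$ acts nontrivially. So $\dagger$ is of the second kind on each simple factor of $R/J$ that it preserves, and it exchanges the other factors in pairs. Nondegenerate hermitian forms over a finite field are classified by rank. We may therefore assume $u=1+z$ with $z\in J^j$ and $j\geq1$.

Choose $\theta\in\mathbb F_{p^n}$ with $\theta+\theta^\dagger=1$. Then $s=1+\theta z$ satisfies $s^\dagger s\equiv u \pmod{J^{2j}}$. Since $J$ is nilpotent, iterating finishes the proof. ∎

Suppose that $w$ is primitive and $w\cong w^*$. The isomorphism is a rotation of order two and degree $d$. Hence $w=yy^\star$, where $\ell(y)$ is an odd multiple of $d$ and $y^\star$ is $y$ with its letters exchanged. We call $M(w)$ a *unicycle*. If $w$ is primitive and $w\not\cong w^*$, we call $M(w\sqcup w^*)$ a *bicycle*.

**Theorem 3.4.** *In the inert case, every unitary $\mathrm{BT}_1$ module is uniquely an orthogonal sum of unicycles and bicycles, and these are indecomposable. In the split case, the same holds for the modules $M(w)$ with $w$ primitive.*

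*Proof.* The split case is Lemma 3.2. In the inert case, a pairing forces $m_w=m_{w^*}$. So the underlying graded module is that of a unique sum of unicycles and bicycles. Lemma 3.3 identifies the pairings. ∎

For $d=1$, our bicycles comprise the unitary bicycles, Serre unicycles and Serre bicycles of [ABF+a].

From now on, $E$ is a unitary diagram, $W$ is its multiset of words, and $\mathcal M_W$ is the corresponding stratum. For $S\subset E$ put $\epsilon(S)=\sum_{e\in S}\epsilon(e)$ and, if $S$ is nonempty, $\alpha(S)=\epsilon(S)/|S|$. The polygon $\mathrm{NP}(W)$ of $\mathbb M(E)$ has slope $\alpha(w)$ with length $\ell(w)$ for each $w\in W$.

## 4. Lifts and the lowest Newton polygon

### 4.1. A normal form for lifts

Put $\mathbb M=\mathbb M(E)$. Let $\Gamma_m$ be the group of linear automorphisms of $\mathbb M$ that preserve the grading and the pairing and are congruent to $1$ modulo $p^m$. Such an automorphism may be chosen freely in degrees $0,\dots,d-1$, and is then determined by duality.

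**Lemma 4.1.** *Up to isomorphism, the lifts of $M(E)$ are the modules $(\mathbb M,gF_0)$ with $g\in\Gamma_1$.*

*Proof.* These modules are clearly lifts. Given any lift, lift the isomorphism of reductions in degrees $0,\dots,d-1$ and extend by duality. We may then assume that the underlying module and pairing are those of $\mathbb M$, with $F\equiv F_0$ and $V\equiv V_0$ modulo $p$.

Put $g=FF_0^{-1}$. Then $g^{-1}-1=V_0^{-1}(V-V_0)$ maps $\mathbb M$ into $F_0\mathbb M$. By symmetry $g$ is also integral. Moreover, $(g-1)F_0\mathbb M\subset p\mathbb M$.

Let $A$ be the span of the $\pi e$ with $\epsilon(e)=0$. It is Lagrangian, and $F_0\mathbb M=A+p\mathbb M$. Modulo $p$, the map $g-1$ kills $A$ and has image in $A$. Lifting it in degrees $0,\dots,d-1$ and extending by duality, we can write $g=g_1(1+Z)$ with $g_1\in\Gamma_1$, $ZA=0$ and $Z\mathbb M\subset A$.

Since $ZF_0\mathbb M\subset pA$, the element $g_2=F_0^{-1}(1+Z)F_0$ lies in $\Gamma_1$. Finally, $F=g_1F_0g_2$ is conjugate to $g_2g_1F_0$. ∎

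### 4.2. Neutral subsets

**Definition 4.2.** A subset $S\subset E$ is *neutral* if $|S\cap E_i|$ is independent of $i$. For $m\geq1$ put
$$\kappa_m(S)=\epsilon(S)+m\,|\pi S\smallsetminus S|.$$
Let $\mathrm{NP}_m(W)$ be the lower convex hull of the points $(|S|,\kappa_m(S))$ with $S$ neutral. Put $\mathrm{NP}^-(W)=\mathrm{NP}_1(W)$.

The set $S$ is a union of whole words and of maximal proper subwords, and $|\pi S\smallsetminus S|$ counts the latter. For $m\geq|E|$ only whole words matter, so $\mathrm{NP}_m(W)=\mathrm{NP}(W)$.

**Proposition 4.3.** *For $g\in\Gamma_m$, the polygon $\nu$ of $gF_0$ satisfies $\nu\geq\mathrm{NP}_m(W)$.*

*Proof.* For a subset $A$ of $E$, write $e_A$ for the wedge of its elements. Let $A\subset E_i$ and $B\subset E_{i+1}$ have $k$ elements. The coefficient of $e_B$ in $gF_0e_A$ is $\pm p^{\epsilon(A)}$ times the minor of $g$ on $\pi A$ and $B$. Its valuation is therefore at least
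$$c(A,B)=\epsilon(A)+m\,|\pi A\smallsetminus B|.\tag{4.1}$$

Call a sequence of $k$-subsets $A_j\subset E_j$, for $0\leq j\leq nN$, a *walk*, and give it the cost $\sum c(A_j,A_{j+1})$. Any walk can be closed up at bounded extra cost. By (2.1), it suffices to show that a closed walk has cost at least $N\cdot\mathrm{NP}_m(W)(nk)$.

Form a network with vertices $e^-,e^+$ for $e\in E$, and one further vertex $o_i$ for each degree $i$. For each $e\in E_i$, include:

- an arc $e^-\to e^+$ of cost $\epsilon(e)$ and capacity $1$;
- arcs $e^+\to(\pi e)^-$ and $o_i\to e^-$ of cost $0$;
- an arc $e^+\to o_{i+1}$ of cost $m$.

A circulation sends the same total flow through each $E_i$. Hence an integral circulation passes through a neutral set $S$, and its cost is at least $\kappa_m(S)$.

A closed walk defines a circulation. Send $1/N$ through each $e\in A_j$, and continue to $\pi e$ if $\pi e\in A_{j+1}$. Route the remaining flow through $o_{j+1}$ to $A_{j+1}\smallsetminus\pi A_j$. The total flow through $E$ is $nk$, and the cost is $1/N$ times that of the walk.

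The polytope of circulations has integral vertices, because incidence matrices of directed graphs are totally unimodular. So this circulation is a convex combination of integral ones, which gives the required bound. ∎

**Proposition 4.4.** *For suitable $\Bbbk$, some $g\in\Gamma_m$ gives the polygon $\mathrm{NP}_m(W)$.*

*Proof.* Over $W(\overline{\mathbb F}_p)$, choose $g=1+p^mY\in\Gamma_m$ such that all minors of $Y$ in degrees $0,\dots,d-1$ are units. The same then holds in the dual degrees, where $Y$ is minus the adjoint modulo $p$. For this $g$, every bound (4.1) is an equality.

Adjoin algebraically independent elements $t_e$, for $e\in E_0\cup\dots\cup E_{d-1}$. Define $\tau e=[t_e]e$ and $\tau e^*=[t_e]^{-1}e^*$, using Teichmüller lifts. By Lang's theorem for the diagonal torus, $F_0\tau=\rho^{-1}F_0\rho$ for a diagonal $\rho$ of the same kind. Thus $F=gF_0\tau$ is conjugate to $(\rho g\rho^{-1})F_0$, and $\rho g\rho^{-1}\in\Gamma_m$.

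The coefficient of $e_{A_0}$ in $F^{nN}e_{A_0}$ is a sum over closed walks. Each term is an element of $W(\overline{\mathbb F}_p)$, whose valuation is the cost of the walk, times a monomial in the $[t_e]$. The exponent of $[t_e]$ is
$$\sum_{j<nN,\ e\in A_j}p^{nN-j}\;-\sum_{j<nN,\ e^*\in A_j}p^{nN-j}.$$
For each $j$, at most one of $e,e^*$ has degree $j$. A nonempty signed sum of distinct powers of $p$ is nonzero. So distinct walks give distinct monomials, and the valuation of the coefficient is the least cost of a closed walk from $A_0$.

For a neutral set $S$, the walk $A_j=S\cap E_j$ has cost $N\kappa_m(S)$. By (2.1), the polygon of $F$ satisfies $\nu(|S|)\leq\kappa_m(S)$. Proposition 4.3 completes the proof. ∎

## 5. The highest Newton polygon and the basic locus

### 5.1. Blocks

Write $\epsilon_N(e)=\sum_{j=0}^{N-1}\epsilon(\pi^je)$.

**Definition 5.1.** For $w,w'\in W$, draw an arrow $w\to w'$ if there are $e\in w$ and $e'\in w'$ of the same degree, and $N\geq1$, such that
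$$\epsilon_N(e')\geq\epsilon_N(e)+2.$$
A *block* is a strongly connected component of this graph, viewed as a subset of $E$. Let $\mathrm{NP}^+(W)$ be the polygon with slope $\alpha(B)$ and length $|B|$ for each block $B$.

If $\alpha(w)<\alpha(w')$, then $w\to w'$, as one sees by taking $N$ large. Otherwise only $N\leq\ell(w)\ell(w')$ need be tested. Duality reverses arrows.

**Proposition 5.2.** *Every lift of $M(E)$ has polygon $\nu\leq\mathrm{NP}^+(W)$.*

*Proof.* If two blocks satisfy $\alpha(B)<\alpha(B')$, there is an arrow from $B$ to $B'$, hence none back. Let $S$ be the union of all blocks of slope at most some given number. Then no arrow enters $S$ from its complement. By convexity, it suffices to prove $\nu(|S|)\leq\epsilon(S)$.

Let $\mathfrak n$ be the group of degree-preserving linear maps $Y:\mathbb M(S)\to\mathbb M(E\smallsetminus S)$ such that $F_0^NYF_0^{-N}$ is integral for all $N\geq0$. Conjugation by $F_0^N$ turns the elementary map $e'\mapsto pe$ into
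$$\pi^Ne'\mapsto p^{1+\epsilon_N(e)-\epsilon_N(e')}\,\pi^Ne.\tag{5.1}$$
Since no arrow enters $S$, the group $\mathfrak n$ contains every degree-preserving map divisible by $p$.

Let $F=gF_0$ with $g\in\Gamma_1$, and let $Y\in\mathfrak n$. The operator $F_0$ maps the graph of $Y$ into the graph of $Y'=F_0YF_0^{-1}\in\mathfrak n$, with colength $\epsilon(S)$. The automorphism $g$ maps the graph of $Y'$ onto the graph of some $Y''\equiv Y'\pmod p$. Again $Y''\in\mathfrak n$.

Starting from $Y=0$, we find that $F^Ne_S$ is $p^{N\epsilon(S)}$ times a primitive vector for every $N$. Now apply (2.1). ∎

**Proposition 5.3.** *Some lift of $M(E)$ has polygon $\mathrm{NP}^+(W)$.*

*Proof.* Apply Theorem 2.3 to $\mathbb M(E)$. The operator $\dot x\sigma$ permutes the weight lines of $T$. For a suitable representative, it is therefore the tautological Frobenius of a diagram $E'$ with $M(E')\cong M(E)$.

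By Lemma 3.2, the diagrams $E$ and $E'$ agree after each word $z^j$ is replaced by $j$ copies of $z$. These copies have the same arrows as $z^j$. So either they lie in a common block, or each is a block by itself. In both cases $\mathrm{NP}^+$ is unchanged, and we may assume $E'=E$.

The parabolic subgroup determines an ordered partition of each $E_i$. Since $F_0$ normalizes $L$ and $U$, these assemble into a partition $E=E^1\sqcup\dots\sqcup E^r$ into unions of words. Number the parts so that $U$ contains the root subgroup $e'\mapsto e'+ye$ whenever $e'\in E^j$ and $e\in E^{j'}$ have the same degree and $j<j'$.

The element with $y=p$ lies in $U\cap I$, and so do its conjugates by $F_0^N$ for $N\geq0$. By (5.1), there is no arrow from $E^{j'}$ to $E^j$. Thus each $E^j$ is a union of blocks.

Because $l\dot x\sigma$ is basic for $L$, it is isoclinic on the span of each $E^j$. Its Kottwitz invariant fixes the valuation of the determinant there, so the slope is $\alpha(E^j)$. This polygon arises from $\mathrm{NP}^+(W)$ by averaging slopes, so it lies on or above $\mathrm{NP}^+(W)$. It belongs to a lift by Theorem 2.3, and Proposition 5.2 forces equality. ∎

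### 5.2. Intersections between Ekedahl–Oort strata and Newton strata

**Theorem 5.4.** *Let $\mathcal M_W$ be any Ekedahl–Oort stratum of $\mathcal M$. The Newton polygon $\nu$ of every point of $\mathcal M_W$ satisfies*
$$\mathrm{NP}^-(W)\leq\nu\leq\mathrm{NP}^+(W).$$
*Both bounds occur on $\mathcal M_W$, as does $\mathrm{NP}_m(W)$ for every $m\geq1$.*

*Proof.* Combine Theorem 2.2 and Lemma 4.1 with Propositions 4.3, 4.4, 5.2 and 5.3. ∎

Taking $m$ large recovers [ABF+a, Theorem 6.10]. The polygon found there is the only one on the stratum exactly when $\mathrm{NP}^-(W)=\mathrm{NP}^+(W)$. More generally, consider the closed locus where the polygon lies on or above a given $\nu$. The stratum meets this locus exactly when $\mathrm{NP}^+(W)\geq\nu$, and lies inside it exactly when $\mathrm{NP}^-(W)\geq\nu$. Both bounds can be computed in polynomial time, the lower one as a minimum-cost circulation.

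**Corollary 5.5.** *The stratum $\mathcal M_W$ meets the basic locus if and only if all blocks have the same slope. In the inert case, this holds if and only if every $w\in W$ with $\alpha(w)<1/2$ can be reached from $w^*$ along arrows.*

*Proof.* The basic polygon is a straight line, which gives the first claim. In the inert case its slope is $1/2$.

Suppose all blocks have slope $1/2$, and let $\alpha(w)<1/2$. The block of $w$ contains some $w_1$ with $\alpha(w_1)>1/2$. Then $w^*$ and $w_1^*$ share a block, and $w_1^*\to w_1$. This gives a path from $w^*$ to $w$.

Conversely, $w\to w^*$ whenever $\alpha(w)<1/2$. So under the stated condition, any block containing a word of slope other than $1/2$ is self-dual. Hence all blocks have slope $1/2$. ∎

**Corollary 5.6.** *In $\mathcal M(a,b)$, an indecomposable stratum misses the supersingular locus if and only if it is a bicycle $\{w,w^*\}$ such that*

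1. *$w$ has more letters $\mathtt f$ than $\mathtt v$; and*
2. *all occurrences of $\mathtt{vv}$ in the cyclic word $w$, if there are any, begin in the same degree.*

*Proof.* Unicycles have slope $1/2$. By Corollary 5.5, it remains to show that $w^*\to w$ exactly when (2) fails.

For a subword $u$, let $\delta(u)$ be its number of letters $\mathtt v$ minus its number of letters $\mathtt f$. An arrow $w^*\to w$ amounts to two subwords $u,u'$ of the periodic word $w$, of equal length and beginning in opposite degrees, with $\delta(u)+\delta(u')\geq4$.

If (2) fails, take $u=u'=\mathtt{vv}$. If no $\mathtt{vv}$ begins in degree $i$, cut $u$ and $u'$ into pairs of letters beginning in degree $i$. Each pair has $\delta\leq0$, and exactly two letters are left over in total. So $\delta(u)+\delta(u')\leq2$. ∎

In particular, the Serre bicycle attached to a word $z$ of odd length meets the supersingular locus exactly when $z$ contains both $\mathtt{ff}$ and $\mathtt{vv}$ cyclically.

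**Example 5.7.** Let $w=\mathtt{fffffvvv}$ begin in degree $0$. The bicycle $\{w,w^*\}$ lies in $\mathcal M(5,3)$, and $\mathrm{NP}(W)$ has slopes $3/8$ and $5/8$. Since $w$ contains $\mathtt{vvv}$, the stratum also has supersingular points. The neutral subword $\mathtt{ffff}$ has $\kappa_1=1$, so the stratum has points of first slope at most $1/4$ as well.

## 6. Polygons between the two extremes

In this section we work on $\mathcal M(a,b)$, so $n=2$.

### 6.1. A contact criterion

Given weights $h:E\to[0,1]\cap\mathbb Q$, put
$$s(e)=\epsilon(e)+h(\pi e)-h(e),$$
and let $H$ be the convex polygon with slopes $s(e)$. A *segment* of length $c$ is a string $e,\pi e,\dots,\pi^{c-1}e$ on which $s=1/c$, with $h(e)\in\{0,1\}$. Then $h(\pi^je)=j/c$ for $0<j<c$, and $h(\pi^ce)\in\{0,1\}$.

Let $c_1>\dots>c_r$ be positive even integers, and put $C_k=c_1+\dots+c_k$. Assume that for each $t\in\{0,1\}$ and $1\leq i\leq r$ there is a segment $I_i^t$ of length $c_i$ beginning at some $e_i^t\in E_t$. Assume also that $s>1/c_r$ outside these segments.

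For $g=1+pY\in\Gamma_1$, let $Y(e,e')\in\Bbbk$ be the coefficient of $e'$ in $Ye$ modulo $p$. Using brackets for indicator functions, put
$$\mathsf A(e,e')=[\pi e=e']+[h(\pi e)=1,\ h(e')=0]\,Y(\pi e,e').$$
Let $\Delta_k^t$ be the determinant of the matrix $\big(\mathsf A(\pi^{c_i-1}e_i^t,e_j^t)\big)_{i,j\leq k}$, with $\Delta_0^t=1$.

**Lemma 6.1.** *The polygon $\nu$ of $gF_0$ lies on or above $H$. For $1\leq k\leq r$:*

1. *$\nu$ meets $H$ at $2C_k$ if and only if $\Delta_k^0\Delta_k^1\neq0$;*
2. *$\nu$ meets $H$ at $C_{k-1}+C_k$ if and only if $\Delta_k^0\Delta_{k-1}^1\neq0$ or $\Delta_{k-1}^0\Delta_k^1\neq0$.*

*Proof.* Adjoin a suitable root of $p$ fixed by $\sigma$, and use the basis $p^{-h(e)}e$. In this basis, $gF_0$ sends the vector indexed by $e$ to $p^{s(e)}$ times an integral vector with reduction $\mathsf A(e,\cdot)$. Hence $p^{-H(j)}\bigwedge^j(gF_0)$ is integral. By (2.1), $\nu(j)\geq H(j)$, with equality exactly when the reduction of this map is not nilpotent.

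The reduction kills $e_S$ unless $S$ consists of $j$ elements of smallest slope. So only the minors of $\mathsf A$ between such sets matter. Restrict $\mathsf A$ to the segments. The row of an element that is not last in its segment is the unit vector at its successor. The row of the last element of $I_i^t$ is supported on $e_1^t,\dots,e_r^t$.

For $j=2C_k$ there is one set $S$, and its minor is $\pm\Delta_k^0\Delta_k^1$. This proves (1).

For $j=C_{k-1}+C_k$, the set $S$ consists of all $I_i^t$ with $i<k$, together with subsets $U^t\subset I_k^t$ of total size $c_k$. The reduced map rotates each $U^t$ by one step within $I_k^t$. Up to sign, it multiplies by one factor for each $t$. This factor is $\Delta_k^t$ if $U^t$ contains the last element, and $\Delta_{k-1}^t$ otherwise. The pairs $(I_k^0,\varnothing)$ and $(\varnothing,I_k^1)$ give the two products in (2). Every other rotation orbit involves all four factors. ∎

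**Example 6.2.** Consider the Serre unicycle of signature $(4,4)$ with $w=\mathtt{ffffvvvv}$ on $e_0,\dots,e_7$. Give these elements the weights $0,\frac14,\frac12,\frac34,1,\frac34,\frac12,\frac14$, and put $h(e^*)=1-h(e)$. Lemma 6.1 applies with $r=1$ and $c_1=4$. Compatibility with the pairing gives
$$\Delta_1^0=Y(e_4,e_0)=-Y(e_0^*,e_4^*)=-\Delta_1^1.$$
So $\nu(4)=1$ if and only if $\nu(8)=2$.

Here $\mathrm{NP}^-(W)$ has slopes $1/4$ and $3/4$, each of length $8$, and $\mathrm{NP}^+(W)$ is supersingular. The polygon with slopes $1/4,1/2,3/4$ of lengths $4,8,4$ lies between them. It occurs on the image of $\mathcal M(3,1)\times\mathcal M(1,3)$, but not on this stratum.

### 6.2. Permutations and minors

For a permutation $\omega$, draw an arc from $i$ to $\omega(i)$ whenever these differ. Consider matrices $\Psi=(\psi_{ij})$ over $\Bbbk$ of the following shape. The rows are the ascending arcs, labeled by their starting points. The columns are the descending arcs, labeled by their end points. *Gap* $k$ lies between the points $k$ and $k+1$. Let $D_k(\Psi)$ be the minor on the arcs passing over it.

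**Definition 6.3.** A *gadget* is a permutation with a single cycle, together with a set $P$ of pairwise non-adjacent gaps, called *ports*. A subset $Z\subset P$ is *feasible* if some $\Psi$ satisfies $\{k:D_k(\Psi)=0\}=Z$.

We write permutations in one-line notation and minors as $[\text{rows}|\text{columns}]$.

**Lemma 6.4.** *The following are gadgets with the stated feasible sets.*

- *$4312$ with ports $1,3$: all proper subsets.*
- *$7461253$ with ports $1,4,6$: all proper subsets.*
- *$631524$ with ports $1,3,5$: the set $\{3\}$ and all subsets of $\{1,5\}$.*

*Proof.* The minors of the first are $\psi_{11},[12|12],\psi_{12}$. Those of the third are $\psi_{11},[12|12],\psi_{12},[14|24],\psi_{14}$. Each $2\times2$ minor can be made nonzero exactly when its first row is nonzero, which settles both cases.

The minors of the second are $\psi_{11},[12|12],[123|123],[13|23],[13|35],\psi_{13}$. Put $x_j=(\psi_{1j},\psi_{3j})$ and $o=(0,1)$. Vanishing at the ports means $x_1\parallel o$, $x_2\parallel x_3$ and $x_3\parallel o$, respectively. Since $D_5\neq0$ forces $x_3\neq0$, all three together would give $D_2=0$. Any proper subset of the three conditions can be realized exactly by nonzero vectors with $x_1\nparallel x_2$. Generic remaining entries then make $D_2,D_3,D_5$ nonzero. ∎

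**Lemma 6.5.** *Let $\omega,\omega'$ be gadgets, and let $k$ be a gap of $\omega$ that is not a port. Insert the points of $\omega'$ into gap $k$, and exchange the values of the resulting permutation at $k$ and $k+1$. With the ports of both, this is a gadget. Its feasible sets are the unions of a feasible set of $\omega$ and one of $\omega'$.*

*Proof.* The exchange merges the two cycles. It moves the starting points of two arcs across gap $k$, so it changes only the minor at that gap. Let $r'$ be the size of $\omega'$. If $r'=1$, its fixed point becomes an ascending arc over gap $k$ alone.

All minors of $\omega$ are still present, with $D_k$ now at the non-port gap $k+r'$. When $D_k\neq0$, the minor at gap $k+j$, for $0<j<r'$, is $\pm D_k\cdot D'_j(\Psi')$. Here $\Psi'$ is the Schur complement, indexed by the arcs of $\omega'$. So every feasible set is a union as claimed.

Conversely, fix a matrix for $\omega$ with $D_k\neq0$. The new minor at gap $k$ has one new row and only old columns. It is obtained from $D_k$ either by replacing a row or by bordering. A suitable choice of the new row makes it nonzero. After that, $\Psi'$ can still be chosen arbitrarily. ∎

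### 6.3. Unitary unicycles

**Proposition 6.6.** *Let $\omega_0,\omega_1\in\mathfrak S_{r+1}$ be gadgets with the same set of ports $P$, where $r\notin P$. One can construct in polynomial time a unicycle and a polygon $\nu_P$ with the following property. The polygon occurs on the stratum if and only if $P=Z_0\sqcup Z_1$ with $Z_t$ feasible for $\omega_t$.*

*Proof.* Put $c_i=2(r+2-i)$. For $\omega=\omega_t$ and $i\leq r$, define a string $z_i$ of length $c_i$ as follows. Its first letter is $\mathtt v$ if $\omega^{-1}(i)<i$, its last letter is $\mathtt v$ if $\omega(i)<i$, and all other letters are $\mathtt f$. Put
$$x_t=z_{\omega(r+1)}z_{\omega^2(r+1)}\cdots z_{\omega^r(r+1)},\qquad y=\mathtt v\,x_0\,\mathtt{vfvfv}\,x_1\,\mathtt v.$$
Choose degrees so that $x_t$ begins in degree $t$. The length $2C_r+7$ of $y$ is odd.

The word $yy^\star$ is primitive. It is not a square, since $y\neq y^\star$. If it were a higher power, then $y$ would contain all of its two-letter subwords. But $\mathtt{vv}$ occurs in $y^\star$ and not in $y$. So $yy^\star$ is a unicycle.

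Assign weights as follows.

- The first letter of $z_i$ has weight $1$ if it is $\mathtt v$, and $0$ otherwise. Its later letters have weights $1/c_i,2/c_i,\dots$.
- The letters of $\mathtt{vfvfv}$ have weights $1,\frac25,\frac45,\frac15,\frac35$.
- The first and last letters of $y$ have weights $\frac12$ and $1$.
- On $y^\star$, put $h(e^*)=1-h(e)$.

Each $z_i$ is then a segment, and $s\geq2/5>1/c_r$ elsewhere. So Lemma 6.1 applies.

The matrix defining $\Delta^t_k$ has entries $[\omega_t(i)=j]+\psi^t_{ij}$. The term $\psi^t_{ij}$ is present exactly when $\omega_t(i)>i$ and $\omega_t^{-1}(j)>j$. An arc with both ends in $\{1,\dots,k\}$ gives a unit row if it descends and a unit column if it ascends. Expanding along these gives $\Delta_k^t=\pm D_k(\Psi^t)$. Every pair $(\Psi^0,\Psi^1)$ occurs, since $g$ may be chosen freely on the graded Lagrangian spanned by $y$ and extended by duality.

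Define $\nu_P$ by replacing $H$ with its chord over the following intervals: $[C_{k-1}+C_k,\ C_k+C_{k+1}]$ for each $k\in P$, their mirror images, and the central interval $[2C_r,2C_r+14]$. We claim that $\nu=\nu_P$ if and only if
$$\Delta_k^0\Delta_k^1\neq0\text{ for }k\notin P,\quad\text{and exactly one of }\Delta_k^0,\Delta_k^1\text{ vanishes for }k\in P.\tag{6.1}$$
This claim proves the proposition.

Necessity follows from Lemma 6.1. Conversely, assume (6.1). Since ports are not adjacent, $\nu$ meets $H$ at every $C_{k-1}+C_k$. It meets $H$ at $2C_k$ exactly when $k\notin P$.

For $k\in P$, the intervening part of $\nu$ lies in a triangle with sides $(c_{k+1}+2,1)$ and $(c_{k+1},1)$. The only lattice point of this triangle off the chord is the vertex that $\nu$ avoids. Over the central interval, $H$ lies within $1/2$ of its chord, so no point of $2\mathbb Z\times\mathbb Z$ lies on or above $H$ and strictly below the chord. Convexity and symmetry now give $\nu=\nu_P$. ∎

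**Theorem 6.7.** *Fix an imaginary quadratic field and an inert prime. Given the word of a unitary unicycle and a polygon, it is NP-hard to decide whether the polygon occurs on the corresponding stratum.*

*Proof.* Satisfiability is NP-complete for formulas of the following kind [DJP+]: the variable–clause incidence graph is planar, each clause has two or three literals, and each variable occurs twice with one sign and once with the other. Take such a formula.

We first draw its graph so that a line crosses every edge. Components can be placed side by side, so assume that the graph is connected. In each corner at a clause vertex, join the two neighboring variables by a curve running beside the two edges. Choose a spanning tree of the variables among these curves. The boundary of a thin neighborhood of this tree crosses each edge once, and we straighten it to a line.

We also arrange that, at each variable, the occurrence with the unique sign gives the middle one of its three crossings. If it gives an outer one, carry the opposite outer edge over the vertex. This adds two crossings.

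The line cuts the graph into pieces. Assign the gadget $631524$ to each variable piece and $7461253$ to each three-literal clause piece. Assign $4312$ to each two-literal clause piece and to each plain arc. The ports correspond to the crossings, in order.

On each side of the line, the pieces form a noncrossing partition of the crossings. Such a partition is built by repeatedly inserting a part as an interval. Starting from the gadget $21$ without ports, Lemma 6.5 therefore assembles the two sides into gadgets $\omega_0$ and $\omega_1$. Inserting one-point gadgets aligns their sizes and ports, and the last gap is never a port. All of this takes polynomial time.

By Proposition 6.6, the polygon $\nu_P$ occurs exactly when each crossing can be given to one of its two pieces so that every piece receives a feasible set.

Suppose the formula is satisfied. Along the edge of a true literal, give each crossing to the piece nearer the variable. Along the other edges, give it to the piece nearer the clause. By Lemma 6.4, every piece receives a feasible set.

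Conversely, suppose such a distribution is given. Each clause gives away at least one of its crossings. A plain arc cannot receive both of its ends, so following that edge leads to a crossing received by a variable. The crossings received by any one variable all have the same sign. Making these literals true satisfies the formula. ∎

## Appendix A. Counting indecomposables

Write $\mu$ for the Möbius function. For $d=1$ and $p$ odd and inert, the first count is obtained type by type in [ABF+a, Appendix A].

**Proposition A.1.** *The number of indecomposable strata of rank $q$ and signature $\mathbf b=(b_0,\dots,b_{d-1})$ is*
$$N(q,\mathbf b)=\frac1q\sum_{j\mid\gcd(q,\mathbf b)}\mu(j)\prod_{i=0}^{d-1}\binom{q/j}{b_i/j}.$$

*Proof.* There are $\prod_i\binom q{b_i}$ strata in total. This is shown in [Moo] for odd $p$, and by Theorem 3.4 the number does not depend on $p$. Unique decomposition gives
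$$\prod_{q,\mathbf b}(1-X^qY^{\mathbf b})^{-N(q,\mathbf b)}=\Big(1-X\prod_i(1+Y_i)\Big)^{-1}.$$
Take logarithms and apply Möbius inversion. ∎

**Proposition A.2.** *Consider all $\mathcal M(a,b)$ with $a+b=2k$. The total number of indecomposable strata that miss the supersingular locus is*
$$\frac1k\sum_{j\mid k}\mu(k/j)\big(2\cdot3^j-2^{j+1}-L_{2j}+2\big),$$
*where $L_1=1,L_2=3,\dots$ are the Lucas numbers.*

*Proof.* We count the words of length $2j$, with a marked first letter of degree $0$, that satisfy both conditions of Corollary 5.6.

If no $\mathtt{vv}$ begins in a given degree, the word is a sequence of pairs $\mathtt{ff},\mathtt{fv},\mathtt{vf}$ containing at least one $\mathtt{ff}$. This gives $3^j-2^j$ words for each degree. The words counted twice contain no $\mathtt{vv}$ at all. There are $L_{2j}-2$ of these, since the two alternating words are excluded.

Both conditions are unchanged under taking powers. Möbius inversion therefore extracts the primitive words of length $2k$, and each has $k$ markings. ∎

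For $q=2,4,6,8,10$, this gives $1,2,7,20,60$ strata, out of $1,3,9,30,99$ indecomposable ones.
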